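# Complete Tomography of Band-Structure Singularities by Double Passage

Claude

*Autonomous unpublished manuscript*

**Where energy bands touch, the Bloch states can be singular, and the form of the singularity fixes its topological charge. Driving ultracold atoms once through such a point has revealed the winding numbers of two-band touchings. Here we show theoretically that one passage cannot in general determine the sign, or even the magnitude, of a topological charge, and that two passages can. If the atoms leave the point and briefly return, the final band populations fix the Berry phases and signed Chern numbers of any number of bands touching at any order, with no symmetry assumed. For a generic touching they fix the entire leading-order Hamiltonian. We give the inversion explicitly, bound the errors at finite acceleration, and show that finitely many trajectories suffice.**

## Main Text

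Close to a point of degeneracy, or node, a Bloch state depends on the direction from which the point is approached. This dependence distinguishes Dirac and Weyl points, quadratic touchings, and the multifold nodes at which three or more bands meet [1]. It also sets their Berry phases and Chern numbers.

Brown *et al.* [2] probed this dependence by accelerating a condensate into a node along one ray and out along another. The final band populations give the squared overlaps of the Bloch states on the two rays. Combined with the symmetries of the honeycomb lattice, these overlaps identified winding numbers 1 and 2. The authors proposed touchings of more than two bands as a next step.

Related work on transport also concerns two-band nodes. Paths with a corner at a conical intersection have been analyzed in quantum control [3]. Passage near or through two different nodes reveals their relative chirality [4] or their relative frame charge [5]; the latter scheme is the closest to ours.

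Other probes use different resources. Resonant shaking measures products of interband Berry connections for one pair of bands at a time, and hence the Berry curvature [6, 7]. Berry-phase interferometry splits the cloud between two paths [8]. State tomography relies on sublattice- or site-resolved information [9], on transport much faster than the band splitting [10], or on a controlled set of external probe states [11].

Here we show that transport through a node, followed by band mapping, is by itself a complete probe, provided the atoms visit the node twice. We also show that a single visit is not enough.

Let $N$ bands touch at $\mathbf k=0$ in $d\ge2$ dimensions. Let $h(\mathbf k)$ be the leading traceless term of their effective Hamiltonian, a matrix polynomial of degree $p$. We assume throughout that this term lifts the degeneracy: for every $\mathbf n\ne0$, $h(\mathbf n)$ has distinct eigenvalues $\varepsilon_1<\dots<\varepsilon_N$, with eigenstates $|m,\mathbf n\rangle$.

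Atoms prepared in band $b$ are driven at rate $F$ into the node along the ray $\mathbf x$. They move out to a depth $\ell$ along the ray $\mathbf n$, return to the node, and leave along the ray $\mathbf y$. Because $h$ commutes with itself along a ray, the population of band $a$ is

$$
S_{ab}(\mathbf y,\mathbf n,\mathbf x;\tau)=\big|\langle a,\mathbf y|e^{-i\tau h(\mathbf n)}|b,\mathbf x\rangle\big|^2,\qquad \tau=\frac{2\ell^{p+1}}{(p+1)F}. \tag{1}
$$

Corrections from the rest of the band structure are bounded below. At $\tau=0$ we recover the single-passage populations $T_{ab}(\mathbf y,\mathbf x)=|\langle a,\mathbf y|b,\mathbf x\rangle|^2$ of Ref. [2].

A two-band node, $h=\mathbf B(\mathbf k)\cdot\boldsymbol\sigma$, illustrates what the excursion adds. It rotates the pseudo-spin by the angle $\beta=2\tau|\mathbf B(\mathbf n)|$ about $\mathbf b_n=\mathbf B(\mathbf n)/|\mathbf B(\mathbf n)|$, so that

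$$
2S_{11}-1=(\mathbf b_y\cdot\mathbf b_n)(\mathbf b_n\cdot\mathbf b_x)(1-\cos\beta)+\mathbf b_y\cdot\mathbf b_x\cos\beta+\mathbf b_y\cdot(\mathbf b_n\times\mathbf b_x)\sin\beta . \tag{2}
$$

Only the last term changes sign when the trajectory is run backward. For a Weyl point, $\mathbf B=V\mathbf k$, it is a positive multiple of $\det V\;\mathbf y\cdot(\mathbf n\times\mathbf x)\sin\beta$. One non-coplanar trajectory with $0<\beta<\pi$, together with its reverse, therefore gives the chirality $\operatorname{sgn}\det V$, whatever the anisotropy or tilt. For an isotropic node, take perpendicular rays and $\beta=\pi/2$. All atoms then finish in the lower band for one chirality, and all finish in the upper band for the other.

The same term is informative in two dimensions, where a quadratic touching need not have a quantized Berry phase [12]. For $\mathbf B=(k_x^2-k_y^2,\,2k_xk_y,\,ck^2)$, the lower band has Berry phase $-2\pi c/\sqrt{1+c^2}$. Neither the single-passage populations nor the shaking spectrum of this Hamiltonian depends on the sign of $c$ (Section 2). The last term of Eq. 2 is odd in $c$ and reveals it.

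With more bands, a single passage loses more than a sign.

**Result 1 (one passage is insufficient).** *Let $\mathbf J$ be the spin-$s$ matrices. The two nodes*

$$
h_\pm(\mathbf k)=(2s+1)\,\mathbf k\cdot\mathbf J\otimes 1\;\pm\;1\otimes\mathbf k\cdot\mathbf J \tag{3}
$$

*have the same energies and the same $T_{ab}(\mathbf y,\mathbf x)$ for all bands and rays. Their lowest bands have Chern numbers $4s$ and $0$.*

Already at a fourfold node, a band of charge 2 can thus mimic a trivial band. What is missing is the phase of the three-state Bargmann invariants $\operatorname{tr}[P_m(\mathbf y)P_m(\mathbf n)P_m(\mathbf x)]$, where $P_m$ is the band projector. These invariants are known to encode the whole geometry of a band [13], including Weyl chirality [14]. A second passage gives access to them.

We call a node *irreducible* if no constant change of basis makes $h$ block diagonal. We call it *mixing* if some single passage, starting in one band, populates all $N$ bands. This condition can be checked in the experiment itself. It holds on an open dense set of nodes, which includes the spin-$s$ nodes $\mathbf k\cdot\mathbf J$, both nodes in Eq. 3, and all irreducible nodes with $N\le3$.

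**Result 2 (two passages suffice).**

*(i) For every node, the populations in Eq. 1 determine the family of states $P_m(\mathbf n)$ of each band up to a constant unitary. In particular, they determine its quantum metric, its Berry phases and its signed Chern number.*

*(ii) For a mixing node, they determine $h(\mathbf k)$ up to a constant change of basis.*

*(iii) For every irreducible node, trajectories with at most $\max(2,N-1)$ passages determine $h(\mathbf k)$ in the same sense.*

A constant change of basis affects no band population, so the conclusion of (ii) cannot be strengthened. Identification up to a basis is known for controllable systems when control sequences of any length are allowed [15]. Results 1 and 2 show that for mixing nodes the required number of passages is two.

The reconstruction is explicit. The exit state $|\phi\rangle=|a,\mathbf y\rangle$ serves as a phase reference, although it is not known in advance. Tilting the entry ray slightly away from $\mathbf n$ produces fringes in $\tau$. A triangular linear recursion converts their Fourier coefficients into numbers $Z^{lm}_\mu$, even when several gaps coincide. With $t_m=T_{am}(\mathbf y,\mathbf n)$, the Berry connection matrix $A^{lm}_\mu=i\langle l,\mathbf n|\partial_\mu|m,\mathbf n\rangle$ is

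$$
A^{lm}_\mu=\frac{Z^{lm}_\mu}{\sqrt{t_lt_m}}\quad(l\ne m),\qquad A^{mm}_\mu=-\frac1{t_m}\operatorname{Re}\sum_{l\ne m}Z^{lm}_\mu . \tag{4}
$$

Diagonal and off-diagonal elements are obtained together, in the single gauge where every $\langle\phi|m,\mathbf n\rangle$ is positive.

An experiment uses a finite force and finitely many trajectories. Its lattice has other bands, and possibly a small residual gap at the node. Let $\eta=F^{1/(p+1)}$ in lattice units, and let $\gamma=g/\eta^p$, where $g$ is the size of a static perturbation such as a sublattice offset. Let $M$ be the number of monomials of degree $p$. Up to a change of basis, a mixing node has $D=(N^2-1)(M-1)$ real parameters.

**Result 3 (finite resources).**

*(i) For fixed rays, bounded $\tau$, small $F$ and $\gamma|\ln\eta|\le1$, the populations in the full lattice differ from Eq. 1 by at most $C(\eta+\gamma)$.*

*(ii) Fix a mixing node. For almost every choice of $D+1$ trajectories, the matrices $S_{ab}$ distinguish it from every inequivalent mixing node of the same type. Suppose the populations are measured with error at most $\sigma$. A least-squares fit over any compact family of such nodes containing the true one then recovers $h$ to within $C'(\eta+\gamma+\sigma)$. The fitted Chern numbers are exact once $\eta+\gamma+\sigma$ is below a positive threshold.*

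Seven trajectories therefore fix the six parameters of a general Weyl point, or of a general two-band quadratic touching in the plane. Seventeen fix a linear threefold node in three dimensions. The excursion depth is of order $\eta$, which for a Dirac point is the scale of the effective radius measured in Ref. [2]. The excursion lengthens the sequence only by a fraction of order $\eta$.

These results concern non-interacting atoms and the leading-order Hamiltonian. The constants $C$ and $C'$ depend on the lattice and the trajectories, and we have not evaluated them for a particular apparatus. Neither the assumption of distinct eigenvalues nor the mixing condition in Result 2(ii) can simply be dropped (Section 5).

In conclusion, one short return to the node turns a measurement of quantum distances into a full reconstruction of the singularity. The required operations are band-selective loading, acceleration and band mapping, all of which were used in Ref. [2]. Equation 2 could be tested in that honeycomb lattice, and its chirality signal in the Weyl bands realized with quantum gases [16].

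## Materials and Methods

We set $\hbar=1$ and use dimensionless lattice units. The Bloch Hamiltonian $H(\mathbf k)$ is either a real-analytic Hermitian matrix of any size, or the continuum operator for a bounded periodic potential. Under a uniform force, the cell-periodic state obeys $i\partial_t\psi=H(\mathbf k(t))\psi$.

At $\mathbf k=0$, $H$ has an isolated eigenvalue of multiplicity $N\ge2$. Near this point there is an analytic isometry $W(\mathbf k)$ from $\mathbb C^N$ onto the span of the $N$ bands [17]. The polynomial $h$ is the lowest-degree term of the traceless part of $W^\dagger HW$.

To include anisotropic touchings such as double-Weyl points, we allow each $k_\mu$ to carry a positive integer degree $\alpha_\mu$. The ray $\mathbf n$ is the curve $k_\mu=r^{\alpha_\mu}n_\mu$ with $r\ge0$, along which $h(\mathbf k)=r^ph(\mathbf n)$. It is traversed at $|\dot r|=F$. In the usual case, all $\alpha_\mu=1$ and $F$ is the force for a unit vector $\mathbf n$. The *type* of a node is $(N,d,p,\alpha_\mu)$, which we take as known.

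The entry and exit legs extend to a fixed $r=L$. We assume that each of the $N$ bands is non-degenerate on these legs for $0<r\le L$, which always holds for small $L$. The perturbation in Result 3 is a Hermitian $\delta H(\mathbf k)$ whose norm and first derivatives are bounded by $g$. In a tight-binding model this includes an offset of the quasi-momentum.

Ray vectors range over $\mathbb R^d\setminus\{0\}$. This set is connected, and $\varepsilon_m$ and $P_m$ are real-analytic on it. We repeatedly use the fact that a real-analytic function on a connected open set either vanishes identically or has a zero set of measure zero.

## Supplementary Text

Section 1 derives Eq. 1 for the full lattice and proves Result 3(i). Section 2 proves Result 1. Section 3 inverts Eq. 1 and proves Result 2. Section 4 proves Result 3(ii), and Section 5 shows why the hypotheses are needed.

### 1. Transport at finite force

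The exponent $1/(p+1)$ for adiabatic motion at a level crossing is classical [18]. We give a short derivation because we need a bound that is uniform in the end point and includes $\delta H$.

Along a ray, the traceless part of $W^\dagger HW$ divided by $r^p$ is analytic in $r$. At $r=0$ it equals $h(\mathbf n)$, which has distinct eigenvalues. The eigenvalues $E_m(r)$ and eigenvectors $u_m(r)$ of $H$ can therefore be chosen analytic on $[0,L]$, with

$$
u_m(0)=W(0)|m,\mathbf n\rangle,\qquad E_l-E_m=r^p\,[\varepsilon_l-\varepsilon_m+O(r)],\qquad \langle u_m|u_m'\rangle=0 .
$$

The band projectors are jointly continuous in $(r,\mathbf n)$ down to $r=0$. Hence the Chern numbers of $h$ equal those of $H$ on a small surface around the node, and the Berry phases of $h$ are the limits of those of $H$ on shrinking loops.

Fix one band and drop its index. Let $R$ be the inverse of $H-E$ on the complement of $u$. Since $r^pR$ is analytic, $\|R\|\le Cr^{-p}$ and $\|R'\|\le Cr^{-p-1}$. Define

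$$
\delta E=\langle u|\delta H|u\rangle,\qquad \Theta(r)=\frac1F\int_0^r(E+\delta E)\,dr',\qquad \mathcal L=iF\partial_r-H-\delta H .
$$

Outward motion obeys $\mathcal L\psi=0$. By unitarity, a trial state $\tilde\psi$ drifts from the exact solution by at most $F^{-1}\int\|\mathcal L\tilde\psi\|\,dr$.

For $r\le\eta$, take $\tilde\psi=e^{-i\Theta}u$. Then $\|\mathcal L\tilde\psi\|\le CF+2g$, so the drift is at most $C\eta+2\gamma$.

For $r\ge\eta$, take

$$
\tilde\psi=e^{-i\Theta}(u+\xi),\qquad \xi=R\,[\,iFu'-(\delta H-\delta E)u\,].
$$

The bracket is orthogonal to $u$, and substitution gives

$$
\mathcal L\tilde\psi=e^{-i\Theta}[\,iF\xi'-(\delta H-\delta E)\xi\,].
$$

Here $\|\xi\|\le C(F+g)r^{-p}$ and $\|\xi'\|\le C(F+g)r^{-p-1}$. Note also that $(F+g)\eta^{-p}=\eta+\gamma$ and $g/F=\gamma/\eta$. The error accumulated between $\eta$ and any $r\le L$ is therefore at most

$$
\|\xi(\eta)\|+\|\xi(r)\|+\int_\eta^r\Big(\|\xi'\|+\frac{2g}{F}\|\xi\|\Big)dr'\le C(\eta+\gamma)(1+\gamma|\ln\eta|).
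$$

Thus $u(0)$ evolves into $e^{-i\Theta(r)}u(r)+O(\eta+\gamma)$. The same estimate holds for inward motion, with $F\to-F$ in $\mathcal L$, $\Theta$ and $\xi$.

For the excursion, first set $\delta H=0$. Band $m$ returns to $u_m(0)$, up to $O(\eta)$, with the phase

$$
\frac2F\int_0^\ell E_m\,dr=(\text{a term independent of }m)+\tau\varepsilon_m+O(\tau\ell).
$$

Since $\ell=[(p+1)\tau/2]^{1/(p+1)}\eta$, the excursion acts as $e^{-i\tau h(\mathbf n)}+O(\eta)$, up to an overall phase. Restoring $\delta H$ changes this by at most $2g\ell/F=O(\gamma)$.

The phases acquired on the entry and exit legs do not affect the populations. The perturbation changes the Bloch states at $r=L$ only by $O(g)$. Adding the errors proves Result 3(i). The same argument applies to any fixed number of excursions.

### 2. What a single passage leaves undetermined

Let $|m\rangle_{\mathbf n}$ have spin projection $m$ along $\mathbf n$. The eigenstates of $h_\pm$ are $|m\rangle_{\mathbf n}\otimes|{\pm m'}\rangle_{\mathbf n}$, with energies $|\mathbf n|\,[(2s+1)m+m']$. These energies are distinct because two values of $m'$ differ by at most $2s$.

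Time reversal of the second spin is antiunitary, and it maps $|m'\rangle_{\mathbf n}$ to $|{-m'}\rangle_{\mathbf n}$, up to a phase, for every $\mathbf n$. It preserves the moduli of overlaps of that spin. Each $T_{ab}$ is a product of squared moduli for the two spins, so it is the same for $h_+$ and $h_-$.

The band $|m\rangle_{\mathbf n}$ has Chern number $-2m$, and Chern numbers add under tensor products. The band $(m,m')$ of $h_\pm$ therefore has Chern number $-2(m\pm m')$. Setting $m=m'=-s$ proves Result 1.

One double passage separates these nodes perfectly. Start in the lowest band, with $(\mathbf x,\mathbf n,\mathbf y)=(\hat{\mathbf x},\hat{\mathbf z},\hat{\mathbf y})$ and $\tau=\pi/2$. The second spin turns from $\mp\hat{\mathbf x}$ to $-\hat{\mathbf y}$. Every atom exits with $m'=-s$ for $h_+$, and with $m'=+s$ for $h_-$.

For the quadratic example in the main text, reversing $c$ amounts to complex conjugation followed by conjugation with $\sigma_x$. This preserves the energies and $T$. It conjugates the products $A^{21}_\mu A^{12}_\nu$ that set the shaking response. These products are real, because the states depend only on the polar angle $\theta$ and so $A^{12}_\mu\propto\partial_\mu\theta$. They are therefore unchanged too.

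### 3. Inversion of the double-passage populations

Write $|m\rangle=|m,\mathbf n\rangle$, $\omega_{lm}=\varepsilon_l-\varepsilon_m$ and $U=e^{-i\tau h(\mathbf n)}$. Then $S_{ab}=\operatorname{tr}[P_a(\mathbf y)UP_b(\mathbf x)U^\dagger]$. From $\partial_\mu|m\rangle=-i\sum_l|l\rangle A^{lm}_\mu$ we obtain

$$
U(\partial_\mu P_m)U^\dagger=-i\sum_{l\ne m}A^{lm}_\mu e^{-i\omega_{lm}\tau}|l\rangle\langle m|+\text{h.c.} \tag{S1}
$$

#### 3.1 Gaps and curvature

Call bands $l\ne m$ *linked* if the analytic function $\sum_\mu|A^{lm}_\mu|^2$ is not identically zero. We work on the open dense set of $\mathbf n$ where it is nonzero for every linked pair. The results extend to other $\mathbf n$ by continuity.

A node is irreducible exactly when its links connect all bands. If a proper subset of bands has no link to the rest, Eq. S1 at $\tau=0$ shows that its total projector is constant, so $h$ is reducible. Conversely, if $h$ is reducible, each non-degenerate band stays in one block, and no link or population transfer joins different blocks. In particular, mixing nodes are irreducible.

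Applying Eq. S1 to both projectors in $S_{lm}$ gives, for $l\neq m$,

$$
G^{lm}_{\mu\nu}(\tau)\equiv\frac{\partial^2S_{lm}}{\partial y_\mu\partial x_\nu}\bigg|_{\mathbf x=\mathbf y=\mathbf n}=-2\operatorname{Re}\big[A^{ml}_\mu A^{lm}_\nu e^{-i\omega_{lm}\tau}\big]. \tag{S2}
$$

The data thus identify the links and give $|\omega_{lm}|$ for each. The sign of $\omega_{lm}$ is that of $l-m$. For an irreducible node, these gaps and $\operatorname{tr}h=0$ give all the energies.

Equation S2 contains the same pairwise products as shaking spectroscopy [6, 7]. It gives the Berry curvature as a sum over the bands linked to $m$:

$$
\Omega^m_{\mu\nu}=-2\operatorname{Im}\sum_{l\ne m}A^{ml}_\mu A^{lm}_\nu=\sum_l\operatorname{sgn}(l-m)\,G^{lm}_{\mu\nu}\Big(\frac{\pi}{2|\omega_{lm}|}\Big).
$$

For $d=3$, the flux of this curvature through a sphere is $2\pi$ times the signed Chern number.

#### 3.2 The Berry connection matrix

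To go beyond pairwise products, hold the exit state $|\phi\rangle=|a,\mathbf y\rangle$ fixed and define

$$
t_m=|\langle\phi|m\rangle|^2,\qquad Z^{lm}_\mu=\langle m|\phi\rangle\langle\phi|l\rangle A^{lm}_\mu=(Z^{ml}_\mu)^* .
$$

The $t_m$ are measured at $\tau=0$. By Eq. S1,

$$
i\,\frac{\partial S_{am}}{\partial x_\mu}\bigg|_{\mathbf x=\mathbf n}=\sum_{l\ne m}\big(Z^{lm}_\mu e^{-i\omega_{lm}\tau}-Z^{ml}_\mu e^{-i\omega_{ml}\tau}\big). \tag{S3}
$$

This is a finite Fourier sum, so its values on any interval of $\tau$ determine the coefficient $f^m_\mu(\omega)$ of each $e^{-i\omega\tau}$. Because the energies are distinct, at most two terms share a frequency. For $l>m$,

$$
Z^{lm}_\mu=f^m_\mu(\omega_{lm})+Z^{mj}_\mu , \tag{S4}
$$

where $j<m$ is the band with $\omega_{mj}=\omega_{lm}$. The last term is absent if there is no such band.

Unlinked pairs have $Z=0$, and the gaps of linked pairs are known from Eq. S2. Induction on $m$, starting at $m=1$, therefore gives every off-diagonal $Z$.

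Wherever $t_m>0$, choose the Pancharatnam gauge $\langle\phi|m\rangle>0$ [19]. The first part of Eq. 4 then follows from the definition of $Z$. In this gauge the quantity

$$
\langle m|\phi\rangle\,\partial_\mu\langle\phi|m\rangle=-i\Big(t_mA^{mm}_\mu+\sum_{l\ne m}Z^{lm}_\mu\Big)
$$

is real. Since $A^{mm}_\mu$ is real as well, the second part of Eq. 4 follows. That part needs only $t_m>0$.

#### 3.3 Geometry of one band

Take $\mathbf y,\mathbf n,\mathbf y'$ in a ball small enough that no two states of band $m$ in it are orthogonal. Let $\mathcal B(\mathbf y,\mathbf n,\mathbf y')=\operatorname{tr}[P_m(\mathbf y)P_m(\mathbf n)P_m(\mathbf y')]$. Its squared modulus is a product of three single-passage populations.

Let $A_\mu[\mathbf y]$ be the diagonal connection of Eq. 4 for the reference $|\phi\rangle=|m,\mathbf y\rangle$. In terms of any smooth gauge, $A_\mu[\mathbf y]=A^{mm}_\mu+\partial_\mu\arg\langle m,\mathbf y|m,\mathbf n\rangle$. Therefore

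$$
\frac{\partial\arg\mathcal B}{\partial n_\mu}=A_\mu[\mathbf y]-A_\mu[\mathbf y'],\qquad \arg\mathcal B\big|_{\mathbf n=\mathbf y}=0 .
$$

The data fix $\mathcal B$ on the ball, and hence everywhere by analyticity.

We pass from $\mathcal B$ to the states as in Ref. [13]. Fix $\mathbf y$ and use the gauge referred to it. On the dense set where $t_m>0$,

$$
\langle m,\mathbf n|m,\mathbf n'\rangle=\frac{\mathcal B(\mathbf y,\mathbf n,\mathbf n')}{\sqrt{t_m(\mathbf n)\,t_m(\mathbf n')}} .
$$

Two families of vectors with the same inner products differ by one unitary. Continuity of $P_m$ extends this to all $\mathbf n$ and proves Result 2(i).

#### 3.4 The Hamiltonian

Suppose the node is mixing. Since $T_{ab}(\mathbf y,\mathbf x)=T_{ba}(\mathbf x,\mathbf y)$, some exit state has all $t_m>0$ on a ball of vectors $\mathbf n$. There Eq. 4 gives the whole matrix $A_\mu$, and Section 3.1 gives the energies.

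The unitary $\Phi(\mathbf n)$ with columns $|m,\mathbf n\rangle$ obeys $\partial_\mu\Phi=-i\Phi A_\mu$. A second node $\tilde h$ with the same populations has the same energies and the same $A_\mu$, so $\partial_\mu(\tilde\Phi\Phi^\dagger)=0$. Thus $\tilde h=QhQ^\dagger$ on the ball, with $Q=\tilde\Phi\Phi^\dagger$ constant. Both sides are polynomials, so they agree everywhere. This proves Result 2(ii).

The argument used only that $|\phi\rangle$ is fixed and overlaps every band. Further excursions before the exit replace it by

$$
|\phi\rangle=e^{i\tau_1h(\mathbf n_1)}\cdots e^{i\tau_qh(\mathbf n_q)}|a,\mathbf y\rangle .
$$

Let the node be irreducible. Some band $a$ is then linked to at least $\min(2,N-1)$ others. For $\mathbf y$ slightly displaced from $\mathbf n$ in a generic direction, $|a,\mathbf y\rangle$ overlaps at least $\min(3,N)$ bands. This already shows that irreducible nodes with $N\le3$ are mixing.

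If $|\phi\rangle$ still misses some bands, one missing band $l$ is linked to a band that $|\phi\rangle$ overlaps. First-order perturbation theory gives

$$
\langle l|e^{i\tau'h(\mathbf n+\boldsymbol\delta)}|\phi\rangle=i\sum_{m\ne l}\boldsymbol\delta\cdot\mathbf A^{lm}\,\langle m|\phi\rangle\big(e^{i\tau'\varepsilon_l}-e^{i\tau'\varepsilon_m}\big)+O(\delta^2).
$$

The exponentials are linearly independent, so this is nonzero for some $\tau'>0$ and some arbitrarily small $\boldsymbol\delta$. For small $\boldsymbol\delta$ the existing overlaps stay nonzero. Each added excursion thus gains at least one band. For $N\ge3$, at most $N-3$ are needed, giving $N-1$ passages in total. This proves Result 2(iii).

Finally, mixing is an open condition, and it is also dense. Take a monomial $\chi(\mathbf k)$ of degree $p$ and nonzero vectors with $\chi(\mathbf x)=0$ and $\chi(\mathbf y)=1$. Adding $\chi(\mathbf k)K$ to $h$, with $K$ small, traceless and Hermitian, leaves the eigenbasis at $\mathbf x$ fixed and can give the one at $\mathbf y$ any small rotation. All overlaps can be made nonzero in this way. The spin nodes named in the main text are mixing because a spin coherent state has weight on every projection along a non-collinear axis.

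### 4. Finitely many trajectories

We adapt Sontag's dimension-counting argument for parameter identification [20]. Mixing nodes of a given type form an open set in a real space of dimension $(N^2-1)M$. They are irreducible, so by Schur's lemma the compact group $PU(N)$ acts on them freely. The quotient $\mathcal M$ is a smooth manifold of dimension $D$.

Trajectories $\lambda=(\mathbf y,\mathbf n,\mathbf x,\tau)$ range over the connected open set $\Lambda=(\mathbb R^d\setminus\{0\})^3\times(0,\tau_{\max})$. Fix the true node $h\in\mathcal M$.

*Uniqueness.* For $h'\ne h$ in $\mathcal M$, let $\rho(h',\lambda)=\|S(h',\lambda)-S(h,\lambda)\|^2$. This function is analytic in $\lambda$, and by Result 2(ii) it is not identically zero. At each of its zeros there is therefore a multi-index $\kappa$ with

$$
\partial^\kappa_\lambda\rho=0,\qquad \nabla_\lambda\partial^\kappa_\lambda\rho\ne0 .
$$

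Fix $\kappa_1,\dots,\kappa_{D+1}$ and impose these conditions at $\lambda_1,\dots,\lambda_{D+1}$. The $D+1$ equations have independent gradients, since each involves its own $\lambda_i$. They define a submanifold of codimension $D+1$ in $(\mathcal M\setminus\{h\})\times\Lambda^{D+1}$.

This submanifold has smaller dimension than $\Lambda^{D+1}$, so its projection there has measure zero. There are countably many choices of multi-indices. For almost every set of trajectories, no $h'\ne h$ reproduces the data.

*Sensitivity.* Suppose a variation $\dot h$ gives $\dot S=0$ on all of $\Lambda$. Work on the ball of Section 3.4. Varying Eq. S2 with $\mu=\nu$ produces a term $2|A^{lm}_\mu|^2\dot\omega_{lm}\,\tau\sin\omega_{lm}\tau$, which no other term can cancel. Hence $\dot\omega_{lm}=0$ on every link, and all $\dot\varepsilon_m=0$.

Varying Eq. S3 and repeating the induction of Eq. S4 gives $\dot Z^{lm}=0$ for all $l\ne m$. Also $\dot t_m=0$, so Eq. 4 gives $\dot A_\mu=0$. Then $\partial_\mu(\dot\Phi\Phi^\dagger)=0$, which means $\dot h=i[K,h]$ for a constant Hermitian $K$. Such a variation is zero in $\mathcal M$.

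Each nonzero tangent vector at $h$ therefore changes $S$ to first order for almost every $\lambda$. Each generic trajectory reduces the space of undetected tangent vectors by at least one dimension, until none is left. After $D$ trajectories, the differential of the data is injective.

*Stability.* Let $\mathbf S$ collect the data from the $D+1$ trajectories, and let $\mathcal K\subset\mathcal M$ be compact and contain $h$. There is a $c_0>0$ such that

$$
\|\mathbf S(h')-\mathbf S(h)\|\ge c_0\operatorname{dist}(h',h)\qquad\text{for all }h'\in\mathcal K .
$$

Near $h$ this follows from the injective differential. Elsewhere it follows from uniqueness and compactness.

By Result 3(i), the measured data lie within $e=O(\eta+\gamma+\sigma)$ of $\mathbf S(h)$. The prediction of the best fit $\hat h$ is at least as close to the data, so $\operatorname{dist}(\hat h,h)\le2e/c_0$. Chern numbers are locally constant on $\mathcal M$, which completes the proof of Result 3(ii).

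### 5. Necessity of the hypotheses

*Mixing.* In two dimensions, let $e_1,e_2,e_3$ be the coordinate axes of $\mathbb R^3$ rotated about $(1,1,1)$ by twice the polar angle $\theta$ of $\mathbf k$. In $\mathbb C^3\otimes\mathbb C^5$, define fifteen orthonormal bands

$$
e_1\otimes|j\rangle,\qquad |j,\pm\rangle=\frac{e_2\otimes|j\rangle\pm e^{i\vartheta}e_3\otimes|j+1\rangle}{\sqrt2},\qquad j\in\mathbb Z_5 .
$$

Give them energies equal to $k^4$ times distinct constants that sum to zero. The resulting $h$ is a homogeneous quartic polynomial. It is irreducible, because $e_1\otimes|j\rangle$ is linked to both $|j,\pm\rangle$ and $|j-1,\pm\rangle$.

Each of the four factors in $\operatorname{tr}[P_aUP_bU^\dagger]$ changes $j$ by at most one. No term winds around the five-site ring, so $S$ is independent of $\vartheta$. However, the basis-independent product

$$
\prod_{j}\langle j,+;\theta_j\,|\,j+1,+;\theta_{j+1}\rangle=\frac{e^{-5i\vartheta}}{32}\prod_je_3(\theta_j)\cdot e_2(\theta_{j+1})
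$$

is nonzero for generic angles and depends on $\vartheta$. Irreducibility alone is therefore not enough for Result 2(ii).

*Distinct eigenvalues.* The Yang monopoles $\pm\sum_{\mu=1}^5k_\mu\Gamma_\mu$, built from anticommuting $4\times4$ Dirac matrices, have two doubly degenerate bands and opposite second Chern numbers. An antiunitary operator commutes with all five $\Gamma_\mu$, and it maps the propagator of one monopole to that of the other.

For an unpolarized initial band, the two population matrices thus differ only by exchanging the labels of the upper and lower bands. A $2\times2$ doubly stochastic matrix is unchanged by this exchange. These populations cannot distinguish the two monopoles along any trajectory.
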